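\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\vec{\mathbf{H}}}
\newcommand{\scal}{\operatorname{scal}}

\begin{document}

\title[Type III flows and singular cones]{Convergence of Type III mean curvature flow with a singular asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the convergence theorem of Ecker and Huisken for entire graphs holds for all Type III mean curvature flows of surfaces with bounded area ratios, in any codimension. Under their growth condition, the normalized flow converges to a single self-expander, with no assumption on the regularity of the asymptotic cone. We also show that this statement is false in every dimension $n\geq 3$.
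\end{abstract}

\maketitle

\section{introduction}

Let $x_0:M^n\to\R^N$ be a proper immersion of a noncompact manifold, and let $x(\cdot,t)$ be its evolution by mean curvature,
\begin{equation}\label{mcf}
\frac{\partial x}{\partial t}=\HH,\qquad x(\cdot,1)=x_0.
\end{equation}
It is convenient to start at time $t=1$. A noncompact solution may exist forever, and the basic problem is then to describe it for large $t$. As in Cheng and Sesum \cite{CS}, we consider solutions whose second fundamental form $A$ decays at the scale invariant rate.

\begin{defn}
A solution of \eqref{mcf} is of \emph{Type III} if it exists on $[1,\infty)$ and $\Lambda:=\sup_{M\times[1,\infty)}t|A|^2<\infty$. In particular, $x_0$ has bounded curvature.
\end{defn}

The expected limits of the \emph{normalized flow} $t^{-1/2}x(\cdot,t)$ are the \emph{self-expanders}, the immersions $Y$ with $\HH=\frac12Y^\perp$. We say that the normalized flow \emph{converges} to a proper immersion $Y$ if there are normal sections $v_t$ along $Y$, tending to zero locally smoothly, with the following property. In any fixed ball and for $t$ large, the normalized flow is a reparametrization of $Y+v_t$.

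Ecker and Huisken \cite{EH} proved that entire graphs of bounded gradient give Type III flows. They also proved that the normalized flow of such a graph converges to a self-expander, provided
\begin{equation}\label{growth}
|x_0^\perp|\leq C_0(1+|x_0|)^{1-\delta}\qquad\text{for some }0<\delta\leq1,
\end{equation}
and that some condition of this kind is necessary. For graphs, Stavrou \cite{St} later relaxed it to the existence of a unique tangent cone at infinity. Condition \eqref{growth} makes $x_0$ asymptotic to a cone, but the link of this cone need not be smooth or embedded.

Cheng and Sesum \cite{CS} took up the problem for general Type III flows. They found that the density of the expander functional $\int e^{|x|^2/4}d\mu$ is pointwise monotone when the normalized flow is parametrized to move in the normal direction. From this they deduced subconvergence to self-expanders, under a hypothesis on the trajectories of the flow or under sign conditions on $H$ and $\langle x_0,\nu\rangle$. Later work mostly concerns \emph{regular} cones, that is, cones with a smooth embedded link. For these, Deruelle and Schulze \cite{DS} and Bernstein and Wang \cite{BW} defined a relative expander entropy, and \cite{BW} proves its monotonicity for suitable flows out of the cone. Guo \cite{G} showed that immortal flows asymptotic to a regular cone of small entropy become self-expanding. See also \cite{Ch,CDS}, and \cite{MR} for an energy adapted to calibrated ends.

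We ask whether the theorem of Ecker and Huisken holds with ``entire graph of bounded gradient'' replaced by ``Type III flow''. We keep one feature of their graphs, namely bounded area ratios:
\begin{equation}\label{area}
\mu_1(B(q,r))\leq C_0r^n\qquad\text{for all }q\in\R^N,\ r>0.
\end{equation}
Here $\mu_t$ is the area measure at time $t$. Condition \eqref{area} is equivalent to finiteness of the entropy of \cite{CM}. The answer depends on the dimension.

\begin{thm}\label{surfaces}
Let $x(\cdot,t):M^2\to\R^N$ be a Type III solution whose initial data satisfies \eqref{growth} and \eqref{area}. Then the normalized flow converges to a self-expander as $t\to\infty$.
\end{thm}

\begin{thm}\label{example}
For every $n\geq3$ there is an embedded Type III solution in $\R^{n+1}$ whose initial data satisfies \eqref{area}, and \eqref{growth} with $\delta=1$, such that no subsequential limit of the normalized flow is a self-expander.
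\end{thm}

Theorem \ref{surfaces} requires no embeddedness, smallness or sign condition, and no regularity of the cone. It gives convergence of the whole flow, although the cone may have many expanders. In higher dimensions the obstruction is negative scalar curvature far from the origin, as the first part of the next theorem shows.

\begin{thm}\label{alldim}
Let $x(\cdot,t):M^n\to\R^N$ be a Type III solution whose initial data satisfies \eqref{growth}. The normalized flow converges to a self-expander in each of the following cases.
\begin{enumerate}
\item[(i)] Condition \eqref{area} holds, and there are $0\leq\beta<\delta/2$ and $L\geq1$ such that $t\scal\geq-\beta$ wherever $t\geq2$ and $|x|\geq L\sqrt t$.
\item[(ii)] $N=n+1$ and $x_0$ has Lipschitz ends. This means that there is $c>0$ such that, for each $p$ outside a compact set, the component of $x_0^{-1}(B(x_0(p),c|x_0(p)|))$ containing $p$ has a unit normal $\nu$ with $\langle\nu,e\rangle\geq c$ for some unit vector $e=e(p)$.
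\end{enumerate}
\end{thm}

Case (ii) covers both the graphs of \cite{EH}, when their curvature is bounded, and regular conical ends. All our convergence results follow from one criterion, which involves the flow only along a single moving sphere.

\begin{thm}\label{criterion}
Let $x(\cdot,t):M^n\to\R^N$ be a Type III solution. Suppose that for some $\gamma>0$ and all large $t$,
\begin{equation}\label{sphere}
|x^\perp-2t\HH|\leq Ct^{\frac12-\gamma}\qquad\text{wherever }|x|=\sqrt t\log t .
\end{equation}
Then the normalized flow converges to a self-expander.
\end{thm}

Here is an application with hypotheses on the initial surface alone.

\begin{cor}\label{lowentropy}
Let $x_0$ be a connected, noncompact, properly embedded surface in $\R^3$ with bounded curvature which satisfies \eqref{growth}. If its entropy is less than $\sqrt{2\pi/e}$, the entropy of the cylinder, then the flow is of Type III and the normalized flow converges to a self-expander.
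\end{cor}

\begin{rem}
\begin{enumerate}
\item The field $S=x^\perp-2t\HH$ solves the linearized equation, a fact already used in \cite{EH}. The maximum principle allows $S$ to grow like $t^\Lambda$, which may destroy \eqref{growth}. We use instead that its growth in $L^1$ is governed by the scalar curvature. For curves, this is the linear form of the familiar area estimate between two curve shortening flows. For surfaces, smallness of $S$ forces smallness of the Gauss curvature, and the two estimates sustain each other.
\item The proof of Theorem \ref{criterion} uses the normal parametrization of \cite{CS}, the idea of relative entropy from \cite{DS,BW,Ch}, and Simon's convergence argument \cite{Si}. The new step is to use a frozen copy of the flow, instead of the cone, as the reference at infinity.
\item Theorem \ref{example} exploits the nonuniqueness of rotationally symmetric expanding necks found by Angenent, Chopp and Ilmanen \cite{ACI}. Alternating two resolutions along a singular line was proposed by White for two crossing planes, with infinite genus. Ilmanen \cite[Lecture 2]{I} asked what happens there if the pattern is invariant under a discrete group of homotheties. We use such a pattern with two resolutions of the same topology.
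\item Condition \eqref{area} is stronger than the Gaussian integrability assumed in \cite{CS}. We do not know whether it can be removed from Theorem \ref{surfaces}.
\end{enumerate}
\end{rem}

The paper is organized as follows. Section 2 contains the $L^1$ estimate and its consequence for surfaces. Theorem \ref{criterion} is proved in Section 3. In Section 4 we deduce Theorems \ref{surfaces} and \ref{alldim} and Corollary \ref{lowentropy}. Section 5 gives the proof of Theorem \ref{example}.

\section{An almost monotonicity formula}

For a Type III solution, integration of \eqref{mcf} and the standard derivative estimates (see \cite{EH1,Sm}) give
\begin{equation}\label{basic}
|x(p,t)-x_0(p)|\leq C\sqrt t\quad(t\geq1),\qquad t^{k+1}|\nabla^kA|^2\leq C_k\quad(t\geq\tfrac32).
\end{equation}
Hence the flow is proper. Since $\partial_td\mu_t=-|\HH|^2d\mu_t$, condition \eqref{area} implies $\mu_t(B(q,r))\leq C(r+\sqrt t)^n$.

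Let $S=x^\perp-2t\HH$, so that $|S|\leq|x|+C\sqrt t$. In the normal bundle we have
\begin{gather*}
\nabla_ix^\perp=-A(e_i,x^T),\qquad \nabla_tx^\perp=\HH-\nabla_{x^T}\HH,\\
\Delta x^\perp=-\nabla_{x^T}\HH-\HH-\langle x^\perp,A_{ij}\rangle A_{ij},\qquad
(\nabla_t-\Delta)\HH=\langle\HH,A_{ij}\rangle A_{ij}.
\end{gather*}
Therefore
\begin{equation}\label{jacobi}
(\nabla_t-\Delta)S=\langle S,A_{ij}\rangle A_{ij},\qquad A(e_i,x^T)=-\nabla_iS-2t\nabla_i\HH .
\end{equation}
In particular $(\partial_t-\Delta)|S|\leq|A|^2|S|$ weakly. By the Gauss equation $\scal=|\HH|^2-|A|^2$, we obtain, in the sense of distributions in $t$,
\begin{equation}\label{L1}
\frac{d}{dt}\int_M|S|\phi\,d\mu_t\leq\int_M|S|\big((\partial_t+\Delta)\phi-\scal\cdot\phi\big)\,d\mu_t
\end{equation}
for compactly supported $\phi\geq0$. Under \eqref{area}, a cutoff argument extends \eqref{L1} to functions $\phi(x)$ that decay exponentially with two derivatives.

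\begin{lem}\label{propagate}
Assume \eqref{growth} and \eqref{area}. Let $0\leq\beta<\frac12$, $L\geq1$ and $t_0\geq2$. Suppose $t\scal\geq-\beta$ wherever $2\leq t\leq t_0/16$ and $|x|\geq L\sqrt t$. Then at time $t_0$,
\[
|S|+\sqrt{t_0}\,|\nabla S|\leq Ct_0^\beta(|x|+\sqrt{t_0})^{1-\delta}+CL^{n+1}\sqrt{t_0}\,e^{L/4-|x|/\sqrt{t_0}},
\]
where $C$ does not depend on $L$ or $t_0$.
\end{lem}

\begin{proof}
Fix $p\in M$ and put $q=x(p,t_0)$. Set
\[
\phi=\exp\Big(-\sqrt{1+|x-q|^2/t_0}\Big),\qquad I(t)=\int_M|S|\phi\,d\mu_t,
\]
and $\Theta=L^{n+1}e^{L/4-|q|/\sqrt{t_0}}$. For $t\leq t_0$,
\[
(\partial_t+\Delta)\phi=2\langle D\phi,\HH\rangle+\operatorname{tr}_MD^2\phi\leq C(tt_0)^{-1/2}\phi .
\]
We always have $\scal\geq-\Lambda/t$. For $2\leq t\leq t_0/16$, the better bound can fail only where $|x|\leq L\sqrt t$. This region has area at most $C(L\sqrt t)^n$, and in it $|S|\leq CL\sqrt t$ and $\phi\leq e^{L/4-|q|/\sqrt{t_0}}$. So \eqref{L1} gives
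\[
I'\leq\Big(\frac\beta t+b(t)\Big)I+C\Theta\,t^{\frac{n-1}2},\qquad
b=\frac{C}{\sqrt{tt_0}}+\frac\Lambda t\,\mathbf 1_{[1,2]\cup[t_0/16,t_0]} .
\]
Note that $\int_1^{t_0}b\,dt\leq C$. Summing over annuli of width $\sqrt{t_0}$ about $q$ and using \eqref{growth} and \eqref{area}, we find $I(1)\leq Ct_0^{n/2}(|q|+\sqrt{t_0})^{1-\delta}$. By Gronwall's inequality,
\[
t_0^{-n/2}\sup_{[1,t_0]}I\leq Ct_0^\beta(|q|+\sqrt{t_0})^{1-\delta}+C\Theta\sqrt{t_0}.
\]
Now consider the intrinsic ball of radius $c\sqrt{t_0}$ about $p$, with $c$ small, during the times $[3t_0/4,t_0]$. There $\phi\geq1/C$. By \eqref{basic}, after rescaling by $\sqrt{t_0}$ the first equation of \eqref{jacobi} is a linear parabolic system with uniformly smooth coefficients. Interior estimates bound $|S|+\sqrt{t_0}|\nabla S|$ at $(p,t_0)$ by $Ct_0^{-n/2}\sup I$.
\end{proof}

For surfaces, the conclusion of this lemma gives back its hypothesis at later times.

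\begin{lem}\label{gauss}
Let $n=2$ and assume \eqref{growth} and \eqref{area}. There is $L\geq1$ such that $t|\scal|\leq\delta/4$ wherever $t\geq2$ and $|x|\geq L\sqrt t$.
\end{lem}

\begin{proof}
We prove the claim for $t\in[2,16^k]$ by induction on $k$, with $L$ independent of $k$. For $k=0$ it is empty. Suppose it holds for $k$, and take a point with $2\leq t\leq16^{k+1}$ and $|x|\geq L\sqrt t$. Lemma \ref{propagate} applies with $t_0=t$ and $\beta=\delta/4$. Since $t^\beta|x|^{-\delta}\leq L^{-\delta}$, it gives
\[
|S|+\sqrt t\,|\nabla S|+\sqrt t\leq C\epsilon_L|x|,\qquad \epsilon_L=L^{-\delta}+L^2e^{-3L/4}.
\]
Thus $|x^\perp|\leq C\epsilon_L|x|$, and $|x^T|\geq|x|/2$ if $L$ is large. Put $e_1=x^T/|x^T|$. The second identity in \eqref{jacobi} and \eqref{basic} give $|A(e_1,\cdot)|\leq C\epsilon_L/\sqrt t$. As $n=2$,
\[
|\scal|=2\big|\langle A_{11},A_{22}\rangle-|A_{12}|^2\big|\leq2|A|\,|A(e_1,\cdot)|\leq\frac{C\epsilon_L}t .
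\]
The constant does not depend on $k$ or $L$, so it suffices to choose $L$ with $C\epsilon_L\leq\delta/4$.
\end{proof}

\section{Convergence to an expander}

This section is devoted to Theorem \ref{criterion}, whose hypotheses we assume throughout. For an immersion $F$ we write $V_F=\HH_F-\frac12F^\perp$, and $\rho\,d\mu_F$ denotes the measure $e^{|F|^2/4}d\mu_F$. We will often use the following form of interpolation. If a tensor is at most $\epsilon\leq1$ on a unit ball of bounded geometry and all its derivatives are bounded there, then each derivative at the center is $O(\epsilon^\alpha)$ for every $\alpha<1$.

Let $s=\log t$ and $\bar x=e^{-s/2}x$. Then $\partial_s\bar x=\HH-\frac12\bar x$ and $V:=V_{\bar x}=-\frac12e^{-s/2}S$. For $s\geq1$ the curvature of $\bar x$ and all its derivatives are uniformly bounded. The vector field $\frac12\bar x^T$ grows at most linearly, so its flow is complete. Composing with this flow gives the normalized drifting flow $y$ of \cite{CS}, which satisfies
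\[
\partial_sy=V .
\]
Set $R(s)=\sqrt{\gamma s/2}$.

\begin{lem}\label{decay}
For $s$ large, for all $a<\frac14$ and $k\geq0$, we have $|\nabla^kV|\leq C_{a,k}e^{-a|y|^2}$ wherever $|y|\leq R(s)+2$.
\end{lem}

\begin{proof}
We use the parametrization $\bar x$ and assume $a>0$. By \eqref{jacobi}, $(\partial_s-\Delta)|V|\leq\Lambda|V|$ where $V\neq0$. Also $(\partial_s-\Delta)|\bar x|^2=-2n-|\bar x|^2$. For decreasing convex $f$ this gives
\[
(\partial_s-\Delta)f(|\bar x|^2)\geq(-f'-4f'')|\bar x|^2 .
\]
Let $l=\Lambda+\gamma+1$. It follows that $\psi_1=e^{-a|\bar x|^2}$ and $\psi_2=e^{-\gamma s/2}|\bar x|^{-2l}$ satisfy $(\partial_s-\Delta)\psi_i\geq\Lambda\psi_i$ for $|\bar x|\geq r_a$, with $r_a$ large. We have $|V|\leq C_a$ where $|\bar x|\leq r_a$, and \eqref{sphere} gives $|V|\leq Ce^{-\gamma s}\leq C\psi_2$ where $|\bar x|=s$. The maximum principle on $\{r_a\leq|\bar x|\leq s\}$ yields
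\[
|V|\leq C_a\big(e^{-a|\bar x|^2}+e^{-\gamma s/2}\big)\qquad\text{for }|\bar x|\leq s .
\]
If $|\bar x|\leq2R(s)$, then $e^{-\gamma s/2}\leq e^{-|\bar x|^2/4}$. This proves the case $k=0$ in that larger region. The other cases follow by interpolation, since $|\nabla^kV|\leq C_k(1+|\bar x|)$.
\end{proof}

The sphere of radius $R(s)$ moves much faster than the points near it. We now hold each point still, near the place where this sphere will overtake it, until the sphere arrives.

\begin{lem}\label{freeze}
There are $s_0$, an open set $M'\subset M$ and a smooth family of proper immersions $z(\cdot,s):M'\to\R^N$, $s\geq s_0$, with the following properties.
\begin{enumerate}
\item[(a)] The immersions $z$ and $y$ coincide in $B(0,R(s)-1)$.
\item[(b)] The curvature of $z$ and all its derivatives are uniformly bounded.
\item[(c)] With $\mathcal R=\partial_sz-V_z$, we have $|V_z|+|\mathcal R|\leq C_ae^{-a|z|^2}$ for all $a<\frac14$, and $\mathcal R=0$ where $|z|<R(s)-1$.
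\item[(d)] On a bounded time interval, $z$ is independent of $s$ off a compact set.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h=|y|-R(s)$. By Lemma \ref{decay}, if $s\geq s_0$ is large then $\partial_sh\leq-\frac12R'(s)$ wherever $-1\leq h\leq2$. So a point with $h\in[-1,2]$ at time $\sigma$ reaches $h=-1$ within time $CR(\sigma)$, and $h<-1$ afterwards. Let $M'$ be the set of points at which $h$ is eventually negative. It is open, and it is nonempty by \eqref{basic}. Fix a cutoff function $\zeta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. On $M'$ define
\[
z(p,s)=y(p,s)+\int_s^\infty\big(1-\zeta(h(p,\tau))\big)V(p,\tau)\,d\tau .
\]
Locally in $p$ the integral extends over a bounded interval. So $z$ is smooth and $\partial_sz=\zeta(h)V$. The sets $\{h(\cdot,s)\leq2\}$ are compact subsets of $M'$ that increase with $s$, which gives (d).

If $h(p,s)<0$, then $z=y$ near $(p,s)$. Otherwise let $\sigma\geq s$ be the first time with $h(p,\sigma)\leq2$, and let $\sigma'$ be the time with $h(p,\sigma')=-1$. Near $p$,
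\[
z(\cdot,s)=z(\cdot,\sigma)=y(\cdot,\sigma)+\int_\sigma^{\sigma'}(1-\zeta(h))V\,d\tau .
\]
During $[\sigma,\sigma']$, all derivatives of $V$ and of $\partial_\tau g=-2\langle V,A\rangle$ at $p$ are $O(e^{-aR(\sigma)^2})$ for every $a<\frac14$. The metrics at these times are therefore uniformly equivalent at $p$ to all orders, and
\[
\big|\nabla^k\big(z(\cdot,s)-y(\cdot,\sigma)\big)\big|(p)\leq C_{a,k}e^{-aR(\sigma)^2}.
\]
For $s_0$ large, it follows that $z$ is an immersion and that
\[
R(\sigma)-1<|z(p,s)|<R(\sigma)+3 .
\]
The lower bound gives (a). It also gives properness, since a bound on $|z|$ bounds $\sigma$. Properties (b) and (c) follow by comparison with $y(\cdot,\sigma)$.
\end{proof}

We call a proper immersion $Y$ \emph{admissible} if its curvature is bounded with all derivatives and $|V_Y|\leq C_ae^{-a|Y|^2}$ for all $a<\frac14$. Then $Y^\perp$ is bounded, so $|\nabla|Y||\geq\frac12$ off a compact set. Hence the intrinsic distance to that set is at most $2|Y|$. By volume comparison, the area of $\{|Y|\leq r\}$ is at most $Ce^{Cr}$.

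Let $u$ be a small normal section along $Y$ and put $A^u=\langle A,u\rangle$. Then $\rho\,d\mu_{Y+u}=(1+\mathcal F)\rho\,d\mu_Y$, where
\begin{equation}\label{F}
\begin{split}
\mathcal F(u,\nabla u)&=\det\big((I-A^u)^2+\langle\nabla u,\nabla u\rangle\big)^{\frac12}\,e^{\frac12\langle Y^\perp,u\rangle+\frac14|u|^2}-1\\
&=-\langle V_Y,u\rangle+O(|u|^2+|\nabla u|^2).
\end{split}
\end{equation}
We say that $u$ \emph{represents} $z$ over $Y$ if $z(\phi_s(q),s)=Y(q)+u(q,s)$ for a smooth family of maps $\phi_s$. By the implicit function theorem and (d), a representation continues in time as long as $|u|+|\nabla u|$ stays small. In bounded time it changes only on a compact set. By (b), it also satisfies $|\nabla^ku|\leq C_k$ for all $k$.

\begin{lem}\label{barrier}
Let $Y$ be admissible and let $0<a<\frac14$. There are $\eta\in(0,1)$ and $r_1$ with the following property. Let $r_0\geq r_1$ and $B\geq1$. Suppose that $u$ represents $z$ over $Y$ on $\{|Y|\geq r_0\}\times[\sigma,T]$, is independent of $s$ off a compact set, and satisfies $|u|+|\nabla u|\leq\eta$. If $|u|\leq Be^{-a|Y|^2}$ on the parabolic boundary, then this bound holds everywhere.
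\end{lem}

\begin{proof}
Let $F=Y+u$, with induced metric $g_F$. Let $\Pi$ be the projection onto the normal space of $Y$ along the tangent space of $F$. Since $\partial_sF-V_z-\mathcal R$ is tangent to $F$,
\[
\partial_su=\Pi(V_z+\mathcal R)=\Pi\big(g_F^{ij}\nabla_i\nabla_jF-\tfrac12F+\mathcal R\big).
\]
From $\partial_iF=(I-A^u)e_i+\nabla_iu$ we get
\[
\nabla_i\nabla_jF=A_{ij}+\nabla_i\nabla_ju+O(|u|+|\nabla u|),\qquad \Pi F=Y^\perp+u-\nabla_bu,
\]
where $b=(I-A^u)^{-1}Y^T$. With $\psi=e^{-a|Y|^2}$, it follows that
\[
\partial_su=g_F^{ij}\nabla_i\nabla_ju+\tfrac12\nabla_bu+O(|u|+|\nabla u|+\psi).
\]
Let $f=|u|$ and $P^2=|\nabla u|^2-|\nabla f|^2$. Where $f>0$, the inequality for $f$ contains the good term $-P^2/(2f)$. Since $C|\nabla u|\leq C|\nabla f|+P^2/(2f)+C^2f$, we obtain
\[
\partial_sf\leq g_F^{ij}\nabla_i\nabla_jf+\tfrac12\nabla_bf+C(|\nabla f|+f+\psi).
\]
If the conclusion fails, then for some $B'>B$ there is a first time at which $f$ touches $B'\psi$, and this happens at an interior point. There
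\[
0\leq B'\psi\big[(4a^2-a+C\eta)|Y^T|^2+C(1+|Y|)\big].
\]
Since $4a^2<a$ and $|Y^T|^2\geq|Y|^2-C$, this is false for $\eta$ small and $r_1$ large.
\end{proof}

The admissible immersion $\Gamma=z(\cdot,s_0)$ will play the role of the cone.

\begin{lem}\label{ends}
For $r_0$ large, $z$ has a representation $u$ over $\Gamma$ on $\Omega=\{|\Gamma|\geq r_0\}$ for all $s\geq s_0$. Each $u(\cdot,s)$ has compact support, and
\begin{equation}\label{ubound}
|u|\leq e^{(r_0^2-|\Gamma|^2)/5}.
\end{equation}
Every point of $W_s=\{|z(\cdot,s)|>r_0+1\}$ has exactly one preimage under $\phi_s$.
\end{lem}

\begin{proof}
Start from $u=0$ and $\phi_{s_0}=\mathrm{id}$, and take $\eta$ from Lemma \ref{barrier} with $a=\frac15$. As long as $|u|+|\nabla u|\leq\eta$, that lemma gives \eqref{ubound}. Put $\ell=r_0^{-1/2}$. Then $|u|\leq e^{-2\sqrt{r_0}/5}\leq\ell^2$ on $\{|\Gamma|\geq r_0+\ell\}$. Since $|\nabla^2u|\leq C$, Taylor's formula gives $|\nabla u|\leq C\ell$ on $\{|\Gamma|\geq r_0+2\ell\}$. Each point of $\Omega$ is joined to this set by a gradient line of $|\Gamma|$ of length at most $4\ell$. Hence $|u|+|\nabla u|\leq C\ell$ on all of $\Omega$, with $C$ independent of $r_0$. For $r_0$ large this is less than $\eta/2$, so the representation persists for all time.

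The map $\phi_s$ is a proper local diffeomorphism, and $\phi_s(\partial\Omega)$ misses $W_s$. So the number of preimages is locally constant on $W_s$. It equals one far out, because $\phi_s$ is the identity off a compact set. Finally, $|z|$ has no critical points in $W_s$, so every component of $W_s$ is unbounded.
\end{proof}

Next we need a gradient inequality near an expander whose cone is arbitrary. We use the following abstract form of the \L ojasiewicz--Simon inequality.

\begin{thm}[{\cite[Theorem 2]{FM}}]\label{LS}
Let $X\subset\widetilde X\subset X^*$ be continuous embeddings of Banach spaces, with $X\subset X^*$ definite. Let $\mathcal E$ be a $C^2$ function near $0\in X$ whose gradient map $\mathcal M$ is real analytic with values in $\widetilde X$. Suppose $\mathcal M(0)=0$ and $\mathcal M'(0):X\to\widetilde X$ is Fredholm of index zero. Then there is $\theta\in[\frac12,1)$ such that $|\mathcal E(v)-\mathcal E(0)|^\theta\leq C\|\mathcal M(v)\|_{\widetilde X}$ for $v$ near $0$.
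\end{thm}

Let $Y:\Sigma\to\R^N$ be an admissible self-expander. Let $\mathcal H^k$ be the Sobolev space of order $k$ for the measure $\rho\,d\mu_Y$, with norm $\|\cdot\|_k$, and let $\nabla^*$ be the adjoint of $\nabla$ for this measure. For normal sections $v$ set
\[
\mathcal E(v)=\int_\Sigma\mathcal F(v,\nabla v)\,\rho\,d\mu_Y,\qquad \mathcal M(v)=\mathcal F_v+\nabla^*\mathcal F_{\nabla v}.
\]
By the first variation formula, $\mathcal M(v)$ is the component of $-(1+\mathcal F)V_{Y+v}$ normal to $Y$.

\begin{lem}\label{loj}
Fix an integer $m>n$. There are $\epsilon>0$ and $\theta\in[\frac12,1)$ such that $|\mathcal E(v)|^\theta\leq C\|\mathcal M(v)\|_m$ whenever $\|v\|_{m+2}\leq\epsilon$. Moreover,
\begin{equation}\label{interp}
\|w\|_k\leq C_{k,l}\|w\|_0^{1-k/l}\|w\|_l^{k/l}\qquad(0<k<l).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal L=-\nabla^*\nabla=\Delta+\frac12\nabla_{Y^T}$. The expander equation gives $\mathcal L|Y|^2=2n+|Y|^2$. Let $w$ be a compactly supported tensor. Multiplying by $|w|^2$ and integrating by parts, we get
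\begin{equation}\label{hardy}
\int_\Sigma(4n+|Y|^2)|w|^2\rho\,d\mu_Y\leq16\|\nabla w\|_0^2 .
\end{equation}
By Rellich's lemma and \eqref{hardy}, the inclusion $\mathcal H^{k+1}\subset\mathcal H^k$ is compact. The tensor $\nabla Y^T=I+2A^{\HH}$ is bounded with all derivatives, so \eqref{hardy} also shows that $\nabla^*:\mathcal H^{k+1}\to\mathcal H^k$ is bounded. Integration by parts then gives $\|w\|_k^2\leq C\|w\|_{k-1}\|w\|_{k+1}$, which implies \eqref{interp}.

We claim that $\mathcal L:\mathcal H^{k+2}\to\mathcal H^k$ is an isomorphism. By \eqref{hardy} and the Lax--Milgram theorem, $\mathcal Lw=f$ has a unique solution $w\in\mathcal H^1$ for each $f\in\mathcal H^0$. Commuting derivatives gives
\[
|\nabla\mathcal Lw-\mathcal L\nabla w|\leq C\big(|\nabla w|+(1+|Y|)|w|\big).
\]
With \eqref{hardy}, this yields $\|\nabla^2w\|_0^2\leq\|\mathcal Lw\|_0^2+C\|w\|_1^2$ for compactly supported $w$. Apply this to the solution times a cutoff $\chi(|Y|^2/r^2)$, noting that $\nabla\chi$ and $\mathcal L\chi$ are bounded uniformly in $r$. We find $w\in\mathcal H^2$. Repeating the argument for $\nabla w,\nabla^2w,\dots$ proves the claim.

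Since $\rho\geq1$ and $\Sigma$ has bounded geometry, $\mathcal H^k\subset L^\infty$ for $k>n/2$. So multiplication of tensors is continuous on $\mathcal H^{m+1}$. As $\frac12\langle Y^\perp,v\rangle=\operatorname{tr}A^v$, formula \eqref{F} exhibits $\mathcal F$ as a universal convergent power series in $A^v$, $v$ and $\nabla v$. Its lowest order part is $\frac12|\nabla v|^2-\frac12|A^v|^2+\frac14|v|^2$. Hence $\mathcal F_v$ and $\mathcal F_{\nabla v}$ define analytic maps from a ball in $\mathcal H^{m+2}$ to $\mathcal H^{m+1}$. Thus $\mathcal M$ is analytic with values in $\mathcal H^m$, and it is the gradient of $\mathcal E$ for the $\mathcal H^0$ pairing. Finally,
\[
\mathcal M'(0)v=-\mathcal Lv-\langle v,A_{ij}\rangle A_{ij}+\tfrac12v
\]
is a compact perturbation of an isomorphism. Theorem \ref{LS} applies with $X=\mathcal H^{m+2}$ and $\widetilde X=\mathcal H^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
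By Lemma \ref{freeze}(a), it suffices to show that $z$ converges.

\emph{Step 1: an almost monotone quantity.} Define
\[
E(s)=\int_{M'}\big(\rho\,d\mu_{z(\cdot,s)}-\rho\,d\mu_\Gamma\big),\qquad D(s)^2=\int_{M'}|V_z|^2\rho\,d\mu_{z(\cdot,s)} .
\]
The first integrand has compact support. Lemma \ref{ends} shows that the area of $z$ in $W_s$ grows at most exponentially, uniformly in $s$. So Lemma \ref{freeze}(c) gives $\int|\mathcal R|^2\rho\,d\mu_z\leq Ce^{-2\kappa s}$ for some $\kappa>0$. By the first variation formula,
\begin{equation}\label{dE}
E'=-\int_{M'}\langle V_z,V_z+\mathcal R\rangle\rho\,d\mu_z\leq-\tfrac12D^2+Ce^{-2\kappa s}.
\end{equation}
Let $\Omega_1=\{|\Gamma|\geq r_0+2\}$. By Lemma \ref{ends}, $\phi_s$ is injective on $\Omega_1$, so
\[
E(s)=\int_{M'\setminus\phi_s(\Omega_1)}\rho\,d\mu_z-\int_{M'\setminus\Omega_1}\rho\,d\mu_\Gamma+\int_{\Omega_1}\mathcal F(u,\nabla u)\rho\,d\mu_\Gamma .
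\]
By \eqref{ubound} and interpolation, $|\nabla^ku|\leq C_ke^{-|\Gamma|^2/6}$ on $\Omega_1$. Then \eqref{F} gives $|\mathcal F|\leq Ce^{-|\Gamma|^2/3}$, and the last integral is uniformly bounded. Thus $E$ is bounded below. By \eqref{dE}, $E$ has a finite limit $E_\infty$, the areas of $z(\cdot,s)$ are locally uniformly bounded, and $D(s_i)\to0$ for some sequence $s_i\to\infty$. For $C_1$ large, the function $G=E-E_\infty+C_1e^{-2\kappa s}$ satisfies
\begin{equation}\label{G}
-G'\geq\tfrac14(D+e^{-\kappa s})^2,\qquad G>0,\qquad G\to0 .
\end{equation}

\emph{Step 2: a limiting expander.} The immersions $z(\cdot,s_i)$ have uniformly bounded geometry and locally bounded area, and they meet a fixed ball. By the compactness theorem for such immersions \cite{La,Br}, a subsequence converges locally smoothly, after reparametrization, to a proper immersion $Y:\Sigma\to\R^N$. Since $D(s_i)\to0$, it is an admissible self-expander.

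We may also assume that $u(\cdot,s_i)\to u_\infty$. By the decay of $u$, this convergence is uniform on $\Omega_1$ with all derivatives. Off a compact set, $Y$ is a reparametrization of $\Gamma+u_\infty$. Hence for large $i$ the whole of $z(\cdot,s_i)$ is a reparametrization of a normal graph $Y+v_i$, with $v_i\to0$ uniformly with all derivatives. Off a fixed compact set, $v_i$ is obtained by writing $\Gamma+u(\cdot,s_i)$ as a graph over $\Gamma+u_\infty$. So \eqref{ubound} gives $|v_i|\leq Ce^{-|Y|^2/6}$, and by interpolation $|\nabla^kv_i|\leq C_ke^{-|Y|^2/7}$. Since $\frac27>\frac14$, we have $v_i\to0$ in every $\mathcal H^k$.

Each $u(\cdot,s_i)$ has compact support, so $v_i=v_j$ off a compact set. Therefore $\mathcal E(v_i)-\mathcal E(v_j)=E(s_i)-E(s_j)$, both sides being the difference of the weighted areas in a large ball. Letting $j\to\infty$ gives $\mathcal E(v_i)=E(s_i)-E_\infty$.

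\emph{Step 3: convergence.} Take $\eta$ from Lemma \ref{barrier} for $Y$ and $a=\frac16$. Decrease $\epsilon$ in Lemma \ref{loj} so that $\|v\|_{m+2}\leq\epsilon$ implies $|v|+|\nabla v|\leq\eta$. Continue $v_i$ to a representation $v(s)$ of $z$ over $Y$, on the maximal interval $[s_i,T_i)$ on which $\|v\|_{m+2}<\epsilon$. The maps $\phi_s:\Sigma\to M'$ remain diffeomorphisms, since they form a continuous family of proper local diffeomorphisms. The constants below do not depend on $i$.

Since $v(s)-v_i$ has compact support, $\mathcal E(v(s))=E(s)-E_\infty$. Lemma \ref{barrier} gives $|v|\leq Ce^{-|Y|^2/6}$. As in Step 2, it follows that $\|v\|_l+\|\mathcal M(v)\|_l\leq C_l$ for every $l$. The measures $\rho\,d\mu_{Y+v}$ and $\rho\,d\mu_Y$ are comparable by \eqref{F}, and $\partial_sv=\Pi(V_z+\mathcal R)$. Hence
\[
\|\mathcal M(v)\|_0\leq CD,\qquad \|\partial_sv\|_0\leq C(D+e^{-\kappa s}).
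\]
Choose $l>m+2$ so large that $\vartheta=\theta/(1-m/l)<1$. Lemma \ref{loj} and \eqref{interp} give $|\mathcal E(v)|^\vartheta\leq CD$. As $\vartheta\geq\frac12$, we get $G^\vartheta\leq C(D+e^{-\kappa s})$. With \eqref{G}, this yields $\|\partial_sv\|_0\leq-C(G^{1-\vartheta})'$, so
\[
\sup_{[s_i,T_i)}\|v\|_0\leq\|v_i\|_0+CG(s_i)^{1-\vartheta}\longrightarrow0\qquad(i\to\infty).
\]
By \eqref{interp}, the same holds for every norm $\|\cdot\|_k$. Hence $T_i=\infty$ for large $i$, and $z(\cdot,s)$ converges to $Y$.
\end{proof}

\section{Applications of the convergence criterion}

We now verify \eqref{sphere} in the situations described in the introduction.

\begin{proof}[Proof of Theorem \ref{alldim}]
(i) Where $|x|=\sqrt t\log t$ and $t$ is large, Lemma \ref{propagate} gives
\[
|S|\leq Ct^{\frac12+\beta-\frac\delta2}\log t+Ct^{-\frac12}.
\]
Since $\beta<\delta/2$, this is \eqref{sphere}.

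(ii) We may assume $c\leq1$. Let $|x(p,t_0)|=\sqrt{t_0}\log t_0$ with $t_0$ large. Put $q=x_0(p)$ and $d=c|q|/2$, and let $U$ be the component of $x_0^{-1}(B(q,2d))$ containing $p$. By \eqref{basic}, $|q|$ is comparable to $\sqrt{t_0}\log t_0$, and no point moves farther than $d/2$ up to time $t_0$. Set
\[
\omega=\frac{d^2-|x-q|^2}{d\sqrt t}.
\]
Where $\omega\geq0$ and $t\leq t_0$,
\[
(\partial_t-\Delta)e^{-\omega}=\Big(\frac\omega{2t}-\frac{2n}{d\sqrt t}-|\nabla\omega|^2\Big)e^{-\omega}\geq\frac{\omega/2-2n-4}t\,e^{-\omega}.
\]
Let $K\subset U\times[1,t_0]$ be the compact set where $\omega\geq2(\Lambda+2n+4)$. On $K$, $e^{-\omega}$ is a supersolution of $(\partial_t-\Delta)f=|A|^2f$. The functions
\[
f_\pm=\pm\langle S,\nu\rangle-C_1|q|^{1-\delta}\langle\nu,e\rangle
\]
solve this equation. By \eqref{growth} they are nonpositive at $t=1$ if $C_1$ is large, and they are at most $C|q|$ on $K$. The maximum principle gives $f_\pm\leq C|q|e^{-\omega}$ on $K$. At $(p,t_0)$ we have $\omega\geq c'\log t_0$ for a fixed $c'>0$. Hence $|S|\leq C|q|^{1-\delta}+C|q|t_0^{-c'}$ there, which is \eqref{sphere}.
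\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
By Lemma \ref{gauss}, Theorem \ref{alldim}(i) applies with $\beta=\delta/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lowentropy}]
Let $[1,T)$ be the maximal interval on which the flow exists with curvature bounded on compact subintervals. Suppose that $(t-1)|A|^2$ is unbounded. Rescale by the curvature at points that nearly maximize this quantity on $M\times[1,T_i]$, with $T_i\to T$. In the limit we obtain a smooth, nonflat, connected, noncompact ancient flow. Its entropy is less than $\sqrt{2\pi/e}<2$, so it is properly embedded.

By \cite[Theorem 1.2]{CHH}, a nonflat ancient flow in $\R^3$ with entropy at most $\sqrt{2\pi/e}$ is a round sphere, a round cylinder, a bowl soliton or an ancient oval. The sphere is compact, and the other three have entropy exactly $\sqrt{2\pi/e}$. This is a contradiction. So $T=\infty$, the flow is of Type III, and Theorem \ref{surfaces} applies.
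\end{proof}

\section{Failure of convergence in higher dimensions}

It suffices to prove Theorem \ref{example} for $n=3$, since we may then take the product with $\R^{n-3}$. Write points of $\R^4$ as $(x',\xi,w)\in\R^2\times\R\times\R$, and let $r=|x'|$. The hypersurfaces $r=u(\xi,w,t)$ move by mean curvature if
\begin{equation}\label{graph}
u_t=a^{ij}(Du)u_{ij}-\frac1u,\qquad a^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.
\end{equation}
The function $\sqrt t\,U(\xi/\sqrt t)$ is a solution if
\begin{equation}\label{ode}
\frac{U''}{1+U'^2}=\frac1U+\frac12(U-\xi U').
\end{equation}
Let $U_a$ be the even solution with $U_a(0)=a>0$, and put $u_a=\sqrt t\,U_a(\xi/\sqrt t)$. These are the necks of \cite{ACI}. We include a proof of the properties we need.

\begin{lem}\label{necks}
$U_a$ is defined on $\R$ and $U_a\geq a$. For some $m(a)\geq0$, the functions $U_a'$, $U_a''$, $U_a-\xi U_a'$ and $U_a-m(a)|\xi|$ are bounded. Moreover, $m(a)\to\infty$ as $a\to0$.
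\end{lem}

\begin{proof}
Consider $\xi>0$. By \eqref{ode}, $U''>0$ wherever $U'=0$, so $U'>0$. The function $P=U-\xi U'$ satisfies
\[
P'=-\xi(1+U'^2)\Big(\frac1U+\frac P2\Big),\qquad \Big(\frac U\xi\Big)'=-\frac P{\xi^2}.
\]
The first identity gives $-2/a\leq P\leq a$. The second, together with $U'=(U-P)/\xi$, gives global existence, the limit $m(a)=\lim U/\xi$, and the stated bounds.

Once $P$ is negative it stays negative, and from then on $U/\xi$ increases. As $a\to0$, $U_a(a\zeta)/a$ converges locally smoothly to $\cosh\zeta$. For $\zeta\geq2$ we have $\cosh\zeta-\zeta\sinh\zeta<0$. Hence $\liminf_{a\to0}m(a)\geq\zeta^{-1}\cosh\zeta$ for every $\zeta\geq2$.
\end{proof}

Fix $a<1$ with $m:=m(a)\geq m(1)$, and then $c>0$ with $U_1\leq U_a+c$. We will consider solutions of \eqref{graph} on $[1,\infty)$ that satisfy
\begin{equation}\label{class}
u\geq a\sqrt t,\qquad |Du|\leq C,\qquad |D^2u|\leq C/\sqrt t .
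\end{equation}
Both $u_a$ and $u_1$ do so. Such solutions obey a local comparison principle.

\begin{lem}\label{compare}
Let $u$ and $\tilde u$ be solutions satisfying \eqref{class}, with $u-\tilde u\leq C\sqrt t$. If $u\leq\tilde u$ at $t=1$ on the strip $|w-w_0|\leq d$, then
\[
(u-\tilde u)(\xi,w_0,t)\leq C'\sqrt t\,e^{-d/\sqrt t},
\]
where $C'$ does not depend on $w_0$ or $d$.
\end{lem}

\begin{proof}
The difference $f=u-\tilde u$ satisfies
\[
f_t=a^{ij}(Du)f_{ij}+\langle b,Df\rangle+\frac f{u\tilde u},\qquad |b|\leq\frac C{\sqrt t}.
\]
Let $\omega_\pm=(d\pm(w-w_0))/\sqrt t$ and $\psi_\pm=\sqrt t\,e^{-\omega_\pm}$. Then $\partial_t\psi_\pm=(1+\omega_\pm)\psi_\pm/(2t)$, while the right hand side applied to $\psi_\pm$ is at most $C\psi_\pm/t$. So both functions are supersolutions in the region where $\omega_+,\omega_-\geq\omega_0$, for a fixed large $\omega_0$. On its parabolic boundary $f\leq Ce^{\omega_0}(\psi_++\psi_-)$. Since $f$ is bounded above on bounded time intervals, the maximum principle gives this inequality throughout the region. This proves the claim when $d\geq\omega_0\sqrt t$. Otherwise it follows from $f\leq C\sqrt t$.
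\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
\emph{Step 1: the initial data.} Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,2]$, $\chi=1$ on $[4,8]$, and $\chi(16w)=\chi(w)$ for $w\geq1$. Let $x_0$ be the hypersurface given by
\[
u(\xi,w,1)=U_a(\xi)+c\chi(w).
\]
It is properly embedded and has bounded curvature. Since $w\chi'$ is bounded,
\[
|x_0^\perp|\leq|u-\xi u_\xi-wu_w|\leq C .
\]
A ball of radius $\varrho$ meets each circle of revolution in length at most $2\pi\varrho$, and projects to a disk of radius $\varrho$ in the $(\xi,w)$ plane. As $Du$ is bounded, \eqref{area} holds.

\emph{Step 2: the flow is of Type III.} Equation \eqref{graph} has a solution on a maximal interval $[1,T)$ such that $1/u$, $Du$ and $D^2u$ are bounded on compact subintervals. The function $m\sqrt{\xi^2+2t}+C$ is a supersolution, so by comparison
\begin{equation}\label{trap}
u_a\leq u\leq m\sqrt{\xi^2+2t}+C .
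\end{equation}
In particular $r\geq a\sqrt t$ along the flow, and $h=(r-m\sqrt{\xi^2+t})/\sqrt t$ is uniformly bounded there. Its ambient Hessian and its time derivative are $O(1/t)$, so $|(\partial_t-\Delta)h|\leq C/t$.

We bound the gradient by an exponential barrier, in the manner of Korevaar \cite{K}. Let $\nu_r=\langle\nu,e_r\rangle=(1+|Du|^2)^{-1/2}$, and let $\varphi$ be the polar angle of $x'$. The function $\nu_r\cos\varphi$ is a component of $\nu$, so it solves $(\partial_t-\Delta)f=|A|^2f$. Therefore
\[
(\partial_t-\Delta)\nu_r=(|A|^2-r^{-2})\nu_r\geq-\frac{\nu_r}{a^2t}.
\]
Where $\nu_r\leq\epsilon_0:=1/(2+2m)$, we have $|\nabla h|\geq\langle Dh,e_r-\nu_r\nu\rangle\geq1/(2\sqrt t)$. At such points, for $K$ large,
\[
(\partial_t-\Delta)e^{Kh}\leq\frac{CK-K^2/4}t\,e^{Kh}\leq-\frac{e^{Kh}}{a^2t}.
\]
Choose $\epsilon>0$ with $\epsilon e^{Kh}\leq\min\{\epsilon_0,\inf\nu_r(\cdot,1)\}$ along the whole flow. The function $f=\epsilon e^{Kh}-\nu_r$ is bounded and initially nonpositive, and $(\partial_t-\Delta)f<0$ wherever $f>0$. Applying the maximum principle to $f-\epsilon'(|x|^2+6t)$ and letting $\epsilon'\to0$, we get $f\leq0$. So $Du$ is uniformly bounded.

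Now \eqref{graph} is uniformly parabolic and $\sqrt t/u\leq1/a$. The interior H\"older gradient and Schauder estimates \cite{LSU}, applied at scale $\sqrt t$, give $|D^2u|\leq C/\sqrt t$. Hence $T=\infty$, the bounds \eqref{class} hold, and the flow is of Type III.

\emph{Step 3: no limit is an expander.} Let $w_k=\frac32\cdot16^k$ for $k\geq0$. At $t=1$ we have $u=u_a$ on $|w-w_k|\leq w_k/3$, and $u\geq u_1$ on $|w-4w_k|\leq4w_k/3$. By \eqref{trap}, Lemma \ref{compare} applies to the pairs $(u,u_a)$ and $(u_1,u)$. For all $t\geq1$ it gives
\begin{equation}\label{two}
\frac{u(0,w_k,t)}{\sqrt t}\leq a+Ce^{-w_k/(3\sqrt t)},\qquad
\frac{u(0,4w_k,16t)}{4\sqrt t}\geq1-Ce^{-w_k/(3\sqrt t)}.
\end{equation}
Let $t_i\to\infty$. After passing to a subsequence, $t_i^{-1/2}u(\sqrt{t_i}\,\xi,\sqrt{t_i}\,w,t_it)$ converges locally smoothly to a solution $u^\infty$. This limit satisfies \eqref{class} and $|u^\infty-m|\xi||\leq C\sqrt t$, and its slice at $t=1$ is the limit of the normalized flow along $t_i$. We may also assume that $w_{k_i}/\sqrt{t_i}\to b\in[1,16]$ for suitable integers $k_i$. By \eqref{two}, for $w=16^jb$ with $j\geq0$,
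\begin{equation}\label{limit}
u^\infty(0,w,1)\leq a+Ce^{-w/3},\qquad \tfrac14u^\infty(0,4w,16)\geq1-Ce^{-w/3}.
\end{equation}

Suppose the slice at $t=1$ is a self-expander. Then $\sqrt t\,u^\infty(\xi/\sqrt t,w/\sqrt t,1)$ is a solution with the same initial data and the same bounds as $u^\infty$. Lemma \ref{compare} with $d\to\infty$ shows that the two coincide for $t\geq1$. So the left hand sides in \eqref{limit} are equal. Letting $j\to\infty$ gives $a\geq1$, a contradiction.
\end{proof}

\end{document}
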